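\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\eb{\bar e}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\opp{opp}
\DeclareMathOperator\DP{DP}
\DeclareMathOperator\neigh{N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Smooth Fano Polytopes With Many Vertices: A Short Proof]
{A Short Proof of the Classification of Smooth Fano Polytopes With Many Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

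\begin{abstract}
  Assarf, Joswig, and Paffenholz determined all simplicial, terminal, and reflexive $d$-polytopes
  with at least $3d-2$ vertices.  We give a short, self-contained proof of their theorem, in which
  one count of positive coordinates replaces most of the case analysis.  No earlier classification
  is used: the polytopes with $3d$ and $3d-1$ vertices come out of the same argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a $d$-polytope with vertices in $\ZZ^d$ and with the origin in its interior.
It is \emph{reflexive} if each facet $F$ lies in a hyperplane $u_F=1$ for an integral linear form
$u_F$.  It is \emph{terminal} if each of its non-zero lattice points is a vertex, and
\emph{simplicial} if each facet has exactly $d$ vertices.  If the vertex set of every facet is a
basis of $\ZZ^d$, then $P$ is a \emph{smooth Fano polytope}, and it has all three properties.

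The cones over the faces of $P$ define a toric variety $X_P$.  In this way the simplicial, terminal,
and reflexive polytopes describe the $\QQ$-factorial Gorenstein toric Fano varieties with terminal
singularities; see Ewald~\cite{Ewald} and Nill~\cite{Nill05}.  We give a new proof of the following
result of Assarf, Joswig, and Paffenholz~\cite{AJP}.  The explicit list is in
Theorem~\ref{thm:main}.

\begin{theorem*}
  A simplicial, terminal, and reflexive $d$-polytope with at least $3d-2$ vertices is a smooth Fano
  polytope.  Up to lattice equivalence, it arises from a direct sum of pentagons and del Pezzo
  polytopes by forming a proper or skew bipyramid at most twice.
\end{theorem*}

The upper bound of $3d$ vertices and its equality case are due to Casagrande~\cite{Casagrande}.
{\O}bro~\cite{Obro} introduced special facets and settled the case of $3d-1$ vertices, and Nill and
{\O}bro~\cite{NillObro} did so without terminality.  Later work includes a splitting theorem of
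Assarf and Nill~\cite{AssarfNill} for smooth Fano polytopes with $3d-k$ vertices and $d$ large, and
the extension of Casagrande's bound on the Picard number to all reflexive polytopes by He and
Nill~\cite{HeNill}.  For $3d-2$ vertices the only proof we know of is the original one.  It goes
through seven possible distributions of the vertices over the hyperplanes parallel to a special
facet, several of them with nested subcases.  It also relies on {\O}bro's theorem and on Nill's
classification of the pseudo-symmetric simplicial reflexive polytopes~\cite{Nill06}.

We keep the framework of special facets, and Section~\ref{sec:facets} mostly reproves facts from
\cite{Nill05,Obro,AJP}.  What is new is the following.  Proposition~\ref{prop:bipyramid} recognizes
a bipyramid from a single coordinate.  It implies that, unless $P$ is a bipyramid, each of the $d$
coordinates given by a suitable special facet is positive at some vertex outside that facet.  On the
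other hand, the positive coordinates of these vertices add up to at most $d$.  So each coordinate is
positive exactly once (Lemma~\ref{lem:count}), and this leaves few cases to consider.  The proofs in
\cite{Obro,AJP} also balance individual coordinates of the vertex sum; the gain comes from counting
all of them at once.

\section{Lattice Polytopes}

Two polytopes are \emph{lattice equivalent} if an isomorphism of the ambient lattices takes one to
the other.  The \emph{defect} of a $d$-polytope $P$ with $n$ vertices is
\[
k(P) \ := \ 3d-n \, .
\]
In this section $e_1,e_2,\dots$ are the standard basis vectors.  The building blocks of the
classification are the pentagon, the hexagon, and, for even $m$, the \emph{del Pezzo polytopes}:
\begin{gather*}
  P_5 = \conv\{e_1,\,\pm e_2,\,\pm(e_1-e_2)\}\,, \qquad
  P_6 = \conv\{\pm e_1,\,\pm e_2,\,\pm(e_1-e_2)\}\,,\\
  \DP(m) = \conv\{\pm e_1,\,\dots,\,\pm e_m,\,\pm(e_1+\dots+e_m)\}\,.
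\end{gather*}
These are smooth Fano polytopes \cite[\S V.8]{Ewald}, and $\DP(2)$ is lattice equivalent to $P_6$.
We have $k(P_5)=1$ and $k(\DP(m))=m-2$.

The \emph{direct sum} $P\oplus Q$ is the convex hull of $P\times\{0\}$ and $\{0\}\times Q$.  Each of
its facets is the join of a facet of $P$ and a facet of $Q$.  Hence a direct sum of smooth Fano
polytopes is smooth Fano, and the defect is additive.  The empty direct sum is the point $\{0\}$.
A \emph{bipyramid} over a reflexive polytope $Q\subset\RR^{d-1}\times\{0\}$ is a polytope which is
lattice equivalent to
\[
\conv\bigl(Q\cup\{e_d,\,v-e_d\}\bigr)\,,
\]
where $v$ is the origin (a \emph{proper} bipyramid) or a vertex of $Q$ (a \emph{skew} bipyramid).

\begin{lemma}\label{lem:base}
  Let $P$ be a simplicial, terminal, and reflexive $d$-polytope with $d\ge2$.  Let $p,q$ be vertices
  and $\ell$ an integral linear form such that
  \begin{equation}\label{eq:ell}
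    \ell(p)=1\,,\qquad \ell(q)=-1\,,\qquad \ell(v)=0 \ \text{ for all other vertices } v\,.
  \end{equation}
  If $p+q\in P$, then $P$ is a bipyramid over a simplicial, terminal, and reflexive polytope $Q$
  with $k(Q)=k(P)-1$.  If $Q$ is smooth Fano, then so is $P$.
\end{lemma}

\begin{proof}
  The section $Q:=P\cap\ker\ell$ is the convex hull of the vertices in $\ker\ell$ and the point
  $(p+q)/2$.  That point is interior to $P$, so it is redundant.  Thus $Q$ is a lattice polytope
  with two vertices fewer than $P$, and the facets of $P$ are the pyramids with apex $p$ or $q$ over
  the facets of $Q$.  It follows that $Q$ inherits all three properties.  The lattice point $p+q$ is
  the origin or a vertex of $Q$.  Finally, each of $p$ and $q$ extends any basis of
  $\ZZ^d\cap\ker\ell$ to a basis of $\ZZ^d$.
\end{proof}

Here is the full statement that we will prove.  Its three parts were first obtained in
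\cite{Casagrande}, \cite{Obro}, and \cite{AJP}, respectively.  Each bipyramid may be proper or skew.

\begin{theorem}\label{thm:main}
  Let $P$ be a simplicial, terminal, and reflexive $d$-polytope with $n\ge3d-2$ vertices.  Then $P$
  is a smooth Fano polytope, $n\le 3d$, and $P$ is lattice equivalent to one of the following.
  \begin{enumerate}
  \item For $n=3d$: the sum $P_6^{\oplus\frac d2}$.
  \item For $n=3d-1$: the sum $P_5\oplus P_6^{\oplus\frac{d-2}2}$ if $d$ is even, and a bipyramid
    over $P_6^{\oplus\frac{d-1}2}$ if $d$ is odd.
  \item For $n=3d-2$ and $d$ even: a bipyramid over a bipyramid over $P_6^{\oplus\frac{d-2}2}$, or
    \[
    P_5^{\oplus2}\oplus P_6^{\oplus\frac{d-4}2}\,, \qquad\text{or}\qquad
    \DP(4)\oplus P_6^{\oplus\frac{d-4}2}\,.
    \]
    For $n=3d-2$ and $d$ odd: a bipyramid over $P_5\oplus P_6^{\oplus\frac{d-3}2}$.
  \end{enumerate}
\end{theorem}

All bipyramids over a given base have the same face lattice.  So for $n=3d-2$ there is one
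combinatorial type for each odd $d\ge3$, and there are three for each even $d\ge4$.  These three are
distinct: for $d=4$ they have $11$, $10$, and $5$ pairs of non-adjacent vertices, and each further
hexagon adds nine.

\section{Toric Varieties}

If $P$ is simplicial, then $X_P$ has Picard number $2d-k(P)$.  Direct sums correspond to products,
and a bipyramid over $Q$ corresponds to a toric bundle over $\PP_1$ with fiber $X_Q$; see
\cite[\S VI.6]{Ewald}.  Theorem~\ref{thm:main} therefore has the following consequence, which is
spelled out case by case in \cite[\S3]{AJP}.  We will not use it below.

\begin{corollary}
  Let $X$ be a terminal $\QQ$-factorial Gorenstein toric Fano variety of dimension $d$ with Picard
  number at least $2d-2$.  Then $X$ is smooth.  It arises from a product of copies of $X_{P_5}$,
  $X_{P_6}$, and $X_{\DP(4)}$ by passing at most twice from a variety to a toric bundle over $\PP_1$
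  with that variety as its fiber.
\end{corollary}

\section{Facets of Terminal, Simplicial, and Reflexive Polytopes}\label{sec:facets}

From now on $P$ is a simplicial, terminal, and reflexive polytope of dimension $d\ge2$ and defect
$k$, and $s$ is the sum of its vertices.

\subsection{Special Facets and the Defect}

The \emph{level} of a point $x$ with respect to a facet $F$ is $u_F(x)$.  The level of a vertex
outside $F$ is a non-positive integer.  We call a vertex \emph{deep} if its level is at most $-2$,
and we put
\[
\delta(F) \ := \ d-\#\{\text{vertices at level } 0\}\,, \qquad
\eps(F) \ := \ \sum_{z \text{ deep}}\bigl(-u_F(z)-1\bigr)\,.
\]
Summing $1+u_F(v)$ over all vertices $v$ gives $3d-k+u_F(s)=2d+(d-\delta(F))-\eps(F)$, that is,
\begin{equation}\label{eq:defect}
  k \ = \ \delta(F)+\eps(F)+u_F(s)\,.
\end{equation}
Following {\O}bro~\cite{Obro}, to whom this count is due, we call $F$ \emph{special} if $s$ lies in
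the cone over $F$.  Such a facet exists because these cones cover $\RR^d$.  For a special facet
$u_F(s)\ge0$, with equality only if $s=0$.  In that case all facets are special.

\begin{example}
  For $P_5$ we have $s=e_1$, and both special facets satisfy $\delta=\eps=0$.  For $\DP(4)$ we have
  $s=0$, and all facets satisfy $\delta=2$ and $\eps=0$.
\end{example}

Since the forms $u_G$ are integral, any two vertices $v,w$ satisfy
\begin{equation}\label{eq:sum}
  v+w\notin P \quad\Longleftrightarrow\quad \text{some facet $G$ contains both $v$ and $w$}\,;
\end{equation}
both sides say that $u_G(v+w)=2$ for some $G$.  This is part of \cite[Prop.~4.1]{Nill05}.

\subsection{Coordinates and Lattice Bases}

For a vertex $v$ of a facet $F$ let $\neigh(F,v)$ be the other facet containing the remaining
vertices of $F$.  Its new vertex is the \emph{opposite vertex} $\opp(F,v)$.

Once a facet $F$ is fixed, we write $e_1,\dots,e_d$ for its vertices and $x_1,\dots,x_d$ for the
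coordinates of a point $x$ in this basis of $\RR^d$.  It need not be a lattice basis.  The level of
$x$ is the sum of its coordinates.  We abbreviate $F_i:=\neigh(F,e_i)$ and $\eb_i:=\opp(F,e_i)$.
Comparing values on the basis shows that
\begin{equation}\label{eq:neighbor}
  u_{F_i}(x) \ = \ u_F(x)-\lambda_i x_i\,, \qquad\text{where } \lambda_i:=1-u_{F_i}(e_i)
  \text{ is a positive integer.}
\end{equation}
In particular, the $i$-th coordinate of $\eb_i$ is negative.  If $F$ is special and $s_i=0$, then
$F_i$ is special, too.

The next lemma holds for every facet.  It is known; see \cite[\S2.3]{Debarre},
\cite[Lem.~5.5]{Nill05}, \cite[\S\S2,\,4]{Obro}, and \cite[\S4]{AJP}.

\begin{lemma}\label{lem:basic}
  Let $v$ be a vertex of $P$ with $v_i<0$.
  \begin{itemize}
  \item[(a)] We have $v_i\ge u_F(v)-1$.  If $v\ne\eb_i$, then $v_i\ge u_F(v)$.
  \item[(b)] If $v$ is at level $0$, then $v=\eb_i$.  Thus at most one vertex at level $0$ has a
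    negative $i$-th coordinate.
  \item[(c)] If $v$ is at level $0$ and has no other negative coordinate, then $v=e_j-e_i$ for some
    $j\ne i$, and $\lambda_i=1$.
  \end{itemize}
\end{lemma}

\begin{proof}
  By \eqref{eq:neighbor} we have $u_F(v)-v_i\le u_{F_i}(v)$.  The right hand side is $1$ if
  $v=\eb_i$, and at most $0$ otherwise.  This gives (a) and (b).

  In (c) the point $v+|v_i|e_i$ is a non-negative combination of vertices with coefficient sum
  $|v_i|$.  A facet $G$ containing $v$ and $e_i$ would give $1+|v_i|=u_G(v+|v_i|e_i)\le|v_i|$.  So
  $v+e_i\in P$ by \eqref{eq:sum}.  This lattice point is at level $1$, and by terminality it is some
  $e_j$.  Finally, $1=u_{F_i}(v)=\lambda_i$.
\end{proof}

The \emph{negative support} of $x$ is the set of all $i$ with $x_i<0$.  By (b) the vertices at level
$0$ have pairwise disjoint negative supports, and these are not empty.  Hence $\delta(F)\ge0$.  For a
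special facet all three terms in \eqref{eq:defect} are thus non-negative, and so $k\ge0$.

\begin{lemma}\label{lem:lattice}
  If $\lambda_i=1$ for at least $d-2$ indices $i$, then $e_1,\dots,e_d$ is a lattice basis.
\end{lemma}

\begin{proof}
  Let $x$ be a lattice point with all coordinates in $[0,1)$.  If $\lambda_i=1$, then
  $x_i=u_F(x)-u_{F_i}(x)$ is an integer and hence zero.  So the level of $x$ is $0$ or $1$.  At
  level $1$ the point $x$ would lie in $F$ without being a vertex.  Therefore $x=0$.
\end{proof}

\subsection{Vertices at Levels \texorpdfstring{$0$ and $-1$}{0 and -1}}

Let $A$ be the set of those indices $i$ for which
\[
\eb_i \ = \ e_{\phi(i)}-e_i
\]
with some index $\phi(i)\ne i$.  The map $\phi$ is taken from \cite{AJP}.  For $i\in A$ the
expansion of a point in the vertices of $F_i$ reads
\begin{equation}\label{eq:flip}
  x \ = \ -x_i\,\eb_i+(x_i+x_{\phi(i)})\,e_{\phi(i)}+\sum_{j\ne i,\phi(i)}x_je_j\,.
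\end{equation}

Suppose that $\delta(F)\le1$.  Then the negative supports of the vertices at level $0$ are
singletons, except possibly for one pair.  By Lemmas~\ref{lem:basic}(c) and~\ref{lem:lattice} the
vertices of $F$ form a lattice basis, so all vertices have integer coordinates.  At level $0$ these
are at least $-1$.  After relabeling, $F$ is therefore of one of three types.
\begin{itemize}
\item[(A)] $\delta(F)=0$ and $A=\{1,\dots,d\}$.
\item[(B)] $\delta(F)=1$, $A=\{3,\dots,d\}$, and $\eb_1=\eb_2=e_a+e_b-e_1-e_2$ with $a,b\in A$,
  possibly equal.
\item[(C)] $\delta(F)=1$, $A=\{2,\dots,d\}$, and $\eb_1$ is at a negative level.
\end{itemize}
This trichotomy and the next lemma appear in \cite[\S4.3]{AJP}.

\begin{lemma}\label{lem:involution}
  If $F$ is of type~{\rm A} and $-e_i$ is a vertex, then $\phi(\phi(i))=i$.
\end{lemma}

\begin{proof}
  Let $j=\phi(i)$ and suppose that $\phi(j)\ne i$.  With respect to $F_i$ both $-e_i=\eb_i-e_j$ and
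  $\eb_j=e_{\phi(j)}-e_j$ are at level $0$ and have a negative $e_j$-coordinate.  This contradicts
  Lemma~\ref{lem:basic}(b).
\end{proof}

For type~A the following is due to {\O}bro~\cite[\S4]{Obro}.  For the other two types it shortens
the lists of candidates in \cite[\S4.3]{AJP}, and our count depends on this.

\begin{lemma}\label{lem:minus1}
  Let $\delta(F)\le1$, and let $v$ be a vertex at level $-1$ which is not one of $-e_1,\dots,-e_d$.
  Then $F$ is of type~{\rm C} and $v=\eb_1=e_t-e_1-e_r$, where $1,r,t$ are distinct and
  $\phi(r)\ne1$.
\end{lemma}

\begin{proof}
  If $v$ had only one negative coordinate, then $v=e_t-2e_i$ by Lemma~\ref{lem:basic}(a), and the
  midpoint of $v$ and $e_t$ would violate terminality.  So there are at least two.

  Suppose that none of them has its index in $A$.  Then $F$ is of type~B, and
  Lemma~\ref{lem:basic}(a) gives
  \[
  v \ = \ e_c-e_1-e_2 \ = \ \eb_1+e_c-e_a-e_b \qquad\text{for some } c\in A\,.
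  \]
  On the right some $e_j$ with $j\in\{a,b\}$ has a negative coefficient.  Exchanging $1$ and $2$ if
  necessary, we have $\phi(j)\ne1$.  Then $v$ and $\eb_j$ contradict Lemma~\ref{lem:basic}(b) for the
  facet $F_1$.

  So $v_r<0$ for some $r\in A$.  By Lemma~\ref{lem:basic}(a) we have $v_r=-1$, and so $v$ is at
  level $0$ with respect to $F_r$.  Let $j\ne r$ be any other index with $v_j<0$.
  Lemma~\ref{lem:basic} for the facet $F_r$ and \eqref{eq:flip} show that $j\ne\phi(r)$, that
  $v_j=-1$, and that $v=\opp(F_r,e_j)$.  The facet $G=\neigh(F_r,e_j)$ contains $e_{\phi(r)}$ and
  $\eb_r$, so their difference $e_r$ equals $\opp(G,\eb_r)$ by Lemma~\ref{lem:basic}(b).  Thus
  $\neigh(G,\eb_r)$ arises from $F$ by replacing $e_j$ with $v$, which means that $v=\eb_j$.  As $v$
  is at a negative level, $F$ is of type~C and $j=1$.  Hence $v_1=v_r=-1$ are the only negative
  coordinates of $v$, and the claim follows.
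\end{proof}

\section{Smooth Fano \texorpdfstring{$d$}{d}-Polytopes With at Least
  \texorpdfstring{$3d-2$}{3d-2} Vertices}

In this section we assume, in addition, that $k\le2$.

\subsection{Recognizing Bipyramids}

The condition $p+q\in P$ in Lemma~\ref{lem:base} cannot be dropped in general, as the triangle with
vertices $(1,0)$, $(0,1)$, $(-1,-1)$ shows.  That triangle has defect $3$.  For smaller defect the
condition is automatic.

\begin{proposition}\label{prop:bipyramid}
  If vertices $p,q$ and an integral linear form $\ell$ satisfy \eqref{eq:ell}, then $p+q\in P$.  In
  particular, $P$ is a bipyramid.
\end{proposition}

\begin{proof}
  Suppose that $p+q\notin P$.  By \eqref{eq:sum} the segment $[p,q]$ is then a face of $P$.  Let
  $s':=s-p-q$.  We claim that
  \begin{equation}\label{eq:claim}
    u_G(s') \ \le \ -2 \qquad\text{for every facet } G\supseteq[p,q]\,.
  \end{equation}
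  Otherwise $u_G(s)\ge1$, and so $\delta(G)+\eps(G)\le1$ by \eqref{eq:defect}.  Take coordinates
  with respect to $G$, with $e_1=p$ and $e_2=q$.  All vertices outside $G$ lie in $\ker\ell$, and
  hence $1,2\notin A$.  So $G$ is of type~B, which forces $k=2$ and $\eps(G)=0$.  This leaves $d-1$
  vertices at level $-1$.  But they lie in $\ker\ell$, so by Lemma~\ref{lem:minus1} they are among
  $-e_3,\dots,-e_d$.  This contradiction proves \eqref{eq:claim}.

  In particular, $s'\ne0$.  Choose a facet $F$ whose cone contains $s'$, so that $u_F(s')\ge1$.  It
  contains one of $p$ and $q$ because its vertices span $\RR^d$, and by \eqref{eq:claim} only one.
  Now take coordinates with respect to $F$, say with $e_1=p$.  Then $\ell(x)=x_1$ and $\eb_1=q$.
  From $p+q\notin P$ we get $1\notin A$, and thus $\delta(F)\ge1$.  By \eqref{eq:defect},
  \[
  2 \ \ge \ k \ = \ \delta(F)+u_F(s')+\bigl(\eps(F)+1+u_F(q)\bigr)\,.
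  \]
  The last bracket is non-negative by the definition of $\eps$.  So $k=2$, we have
  $\delta(F)=u_F(s')=1$, and the bracket vanishes.  The latter says that $q$ is at a negative level
  and that no other vertex is deep.  Therefore $F$ is of type~C, and exactly $d-2$ vertices other
  than $q$ are at level $-1$.  By Lemma~\ref{lem:minus1} these are all but one of $-e_2,\dots,-e_d$.

  The lattice point $s'$ lies in $F\cap\ker\ell$, so $s'=e_h$ with $h\ne1$.  Also $\phi(h)\ne1$,
  since $\eb_h\in\ker\ell$.  By \eqref{eq:claim} the point $-e_h$ is not in $P$, and so
  $-e_{\phi(h)}$ is a vertex.  Now $-s'=\eb_h+(-e_{\phi(h)})$ is a sum of two vertices, and
  \eqref{eq:claim} puts $\eb_h$ into every facet containing $[p,q]$.  This is impossible, as these
  facets intersect in $[p,q]$.
\end{proof}

\subsection{Counting Positive Coordinates}

From here until Theorem~\ref{thm:summary} we assume that $P$ is \emph{not} a bipyramid as in
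Lemma~\ref{lem:base}.  The following count is the main step.

\begin{lemma}\label{lem:count}
  Let $F$ be a special facet with $\delta(F)\le1$ such that no deep vertex has a positive
  coordinate.  Then for each index $i$:
  \begin{itemize}
  \item[(a)] exactly one vertex outside $F$ has a positive $i$-th coordinate, and this coordinate
    equals $1$;
  \item[(b)] the negative $i$-th coordinates of the vertices add up to $s_i-2\ge-2$.
  \end{itemize}
  In particular, $\phi$ is injective.
\end{lemma}

\begin{proof}
  Suppose that $e_i$ is the only vertex with a positive $i$-th coordinate.  Since $s_i\ge0$, the
  $i$-th coordinate is then $-1$ at $\eb_i$ and vanishes at all remaining vertices.  By
  Proposition~\ref{prop:bipyramid} this makes $P$ a bipyramid.  So each of the $d$ coordinates is
  positive at some vertex outside $F$.

  Now add up all positive coordinates of all vertices outside $F$, using Lemma~\ref{lem:minus1}.
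  The total is $d$ for type~A, it is $(d-2)+2$ for type~B, and it is at most $(d-1)+1$ for type~C.
  This proves (a), and the rest follows.
\end{proof}

We can now control the deep vertices.  Level $-3$ is also excluded in \cite[\S5.3]{AJP}, along
similar lines, and the passage to a neighboring special facet is from~\cite{Obro}.

\begin{lemma}\label{lem:deep}
  Let $F$ be a special facet and $z$ a deep vertex.  Then $z$ is at level $-2$, and $z_i\le0$
  whenever $s_i=0$.
\end{lemma}

\begin{proof}
  If $s_i=0$ and $z_i>0$, then $z$ is at a lower level for the special facet $F_i$ than for $F$.  So
  it suffices to prove the first claim.

  Suppose that $u_F(z)\le-3$.  By \eqref{eq:defect} we have $u_F(z)=-3$, $k=2$, $\delta(F)=0$, and
  $s=0$, and no other vertex is deep.  No special facet has a vertex below level $-3$, so $z$ has no
  positive coordinate by the remark just made.  By Lemma~\ref{lem:count} the map $\phi$ is a
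  permutation, and thus the vertices at level $0$ sum to zero.  We may assume that the $d-3$
  vertices at level $-1$ are $-e_4,\dots,-e_d$.  Then $s=0$ gives $z=-e_1-e_2-e_3$.

  If $\phi$ preserves $\{1,2,3\}$, we may assume that $\phi(1)=2$ and $\phi(2)=3$.  By
  Lemma~\ref{lem:basic}(b) the facet $\neigh(F_1,e_2)$ has the vertices $\eb_1,\eb_2,e_3,\dots,e_d$.
  For this facet $z=\eb_1+2\eb_2-3e_3$ contradicts Lemma~\ref{lem:basic}(a).

  Otherwise we may assume that $\phi(1)=4$.  Then $\phi(4)=1$ by Lemma~\ref{lem:involution} and
  injectivity.  Consider the linear form with values $-2$, $0$, $-1$ at $e_1$, $e_2$, $e_4$ and
  value $1$ at the other $d-3$ vertices of $F$.  It also equals $1$ at $\eb_1$, $\eb_2$, $-e_4$, and
  $z$, and it is at most $0$ at all remaining vertices.  So $P$ has a proper face with $d+1$
  vertices, although it is simplicial.
\end{proof}

It remains to go through the three values of $\delta$ which \eqref{eq:defect} allows for a special
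facet.

\subsection{Special Facets With \texorpdfstring{$\delta=1$}{delta=1}}

\begin{proposition}\label{prop:one}
  No special facet $F$ has $\delta(F)=1$.
\end{proposition}

\begin{proof}
  For such a facet $\eps(F)+u_F(s)\le1$.  So there is at most one deep vertex, and if there is one,
  then $s=0$.  In view of Lemma~\ref{lem:deep} we may apply Lemma~\ref{lem:count}.
  \smallskip

  \noindent\framebox{Type B.}  By Lemma~\ref{lem:count} we have $a\ne b$, and $\phi(j)\ne1$ for some
  $j\in\{a,b\}$.  If $-e_1=\eb_1+e_2-e_a-e_b$ were a vertex, then it and $\eb_j$ would contradict
  Lemma~\ref{lem:basic}(b) for the facet $F_1$.  So $-e_1$ is not a vertex, and by symmetry neither
  is $-e_2$.  By Lemma~\ref{lem:minus1}, any vertex other than $\eb_1$ with a negative first or
  second coordinate is therefore deep.

  Without a deep vertex, Lemma~\ref{lem:count}(b) would give $s_1=s_2=1$, contrary to $u_F(s)\le1$.
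  So there is a deep vertex $z$, and $s=0$.  Now Lemma~\ref{lem:count}(b) for $i=1,2$ gives
  $z=-e_1-e_2$, and for $i=a$ it shows that $-e_a$ is a vertex.  The lattice point
  \[
  z+e_b \ = \ \eb_1+(-e_a) \ = \ e_b-e_1-e_2
  \]
  is not a vertex by Lemma~\ref{lem:minus1}, so it is not in $P$.  Hence some $u_G$ takes the value
  $2$ there.  The facet $G$ then contains the four distinct vertices $z$, $e_b$, $\eb_1$, $-e_a$.
  This is impossible, since they are linearly dependent.
  \smallskip

  \noindent\framebox{Type C.}  The vertices at level $0$ supply only $d-1$ positive coordinates.  So
  Lemmas~\ref{lem:minus1} and~\ref{lem:count}(a) give $\eb_1=e_t-e_1-e_r$ with $1,r,t,\phi(r)$
  pairwise distinct.  Both $\eb_1$ and $\eb_r$ have a negative $r$-th coordinate.  By
  Lemma~\ref{lem:count}(b) no other vertex does, and $s_r=0$.  Thus $F_r$ is special, with
  $u_{F_r}(s)=u_F(s)$ and $\eps(F_r)\ge\eps(F)$.  By \eqref{eq:defect} we get $\delta(F_r)\le1$.
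  With respect to $F_r$ the vertex
  \[
  \eb_1 \ = \ e_t+\eb_r-e_1-e_{\phi(r)}
  \]
  is at level $0$ and has two negative coordinates.  So $F_r$ is a special facet of type~B, which we
  have just ruled out.
\end{proof}

\subsection{Special Facets With \texorpdfstring{$\delta=0$}{delta=0}}

\begin{proposition}\label{prop:zero}
  If some special facet $F$ has $\delta(F)=0$, then $P$ is lattice equivalent to a direct sum of
  copies of $P_5$ and $P_6$.
\end{proposition}

\begin{proof}
  Suppose that there is a deep vertex $z$.  Then $u_F(s)\le1$, so $s$ has at most one non-zero
  coordinate.  The vertex $z$ has at least two, as $z=-2e_h$ would violate terminality.  By
  Lemmas~\ref{lem:deep} and~\ref{lem:basic}(a) there is thus an index $i$ with $s_i=0$ and
  $z_i\in\{-1,-2\}$.  With respect to the special facet $F_i$ the vertex $z$ is either at level $-1$
  with a coordinate $1$, or at level $0$ with a coordinate $2$; see \eqref{eq:flip}.  Neither occurs
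  for type~A.  So $\delta(F_i)=2$ by Proposition~\ref{prop:one}, and \eqref{eq:defect} gives $k=2$,
  $s=0$, $\eps(F_i)=0$, and $\eps(F)=2$.  Hence two vertices are deep for $F$, and none is deep for
  $F_i$.  These two vertices and $\eb_i$ all have a negative $i$-th coordinate.  This contradicts
  Lemma~\ref{lem:count}(b), which applies by Lemma~\ref{lem:deep} because $s=0$.

  So no vertex is deep, and $\phi$ is a permutation by Lemma~\ref{lem:count}.  The vertices of $P$
  are all $e_i$, all $e_{\phi(i)}-e_i$, and some of the $-e_i$.  Therefore $P$ is a direct sum with
  one summand for each cycle of $\phi$.  Each cycle contains an index $i$ such that $-e_i$ is a
  vertex, since otherwise the sum of the coordinates in that cycle would be non-negative on $P$.  By
  Lemma~\ref{lem:involution} the cycle has length two, and its summand is $P_5$ or $P_6$.
\end{proof}

\subsection{Special Facets With \texorpdfstring{$\delta=2$}{delta=2}}

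The reduction to central symmetry in the next proof is as in \cite[\S5.3]{AJP}.  The splitting that
follows is a special case of results of Voskresenski\u{\i} and Klyachko~\cite{VK} and
Nill~\cite{Nill06}; we prove it directly.

\begin{proposition}\label{prop:two}
  If every special facet $F$ has $\delta(F)=2$, then $P$ is lattice equivalent to a direct sum of
  del Pezzo polytopes.
\end{proposition}

\begin{proof}
  By \eqref{eq:defect} we have $s=0$.  So every facet $G$ is special, and $\eps(G)=0$.  Thus
  $u_G(-v)\le1$ for all facets $G$ and all vertices $v$, which means that $P=-P$.

  Fix a facet $F$.  The vertices of $P$ are $\pm e_1,\dots,\pm e_d$ and some pairs $\pm v$ at level
  $0$.  If $v_i\ne0$ for such a pair, then $\eb_i\in\{v,-v\}$ by Lemma~\ref{lem:basic}(b).  So
  distinct pairs have disjoint supports.  For such an index $i$ the vertex $-e_i$ is not in $F_i$,
  whence $\lambda_i-1=u_{F_i}(-e_i)\le0$.  We obtain $\lambda_i=1$ and $|v_i|=u_{F_i}(\eb_i)=1$.
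  There are at least $d-2$ such indices, one for each vertex at level $0$.  By
  Lemma~\ref{lem:lattice} the vertices of $F$ form a lattice basis.

  As $P$ is not a bipyramid, the supports of the pairs $\pm v$ cover all indices.  So $P$ is a
  direct sum with one summand for each pair.  Each $v$ has equally many coordinates $1$ and $-1$,
  and after changing signs of basis vectors its summand is a del Pezzo polytope.
\end{proof}

Propositions~\ref{prop:one}, \ref{prop:zero}, and~\ref{prop:two} together give the following.

\begin{theorem}\label{thm:summary}
  Let $P$ be a simplicial, terminal, and reflexive polytope of dimension $d\ge2$ and defect $k\le2$.
  Then $P$ is a bipyramid over a simplicial, terminal, and reflexive polytope of defect $k-1$, or
  $P$ is lattice equivalent to a direct sum of copies of $P_5$ and del Pezzo polytopes. \qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
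  For $d=1$ the only polytope is $[-1,1]$.  It has defect $1$ and is the bipyramid over the empty
  sum $\{0\}$.  So the defect is non-negative in all dimensions.

  Let $d\ge2$, and apply Theorem~\ref{thm:summary} for $k=0,1,2$ in turn.  If $P$ is a direct sum,
  recall that $k(P_5)=1$ and $k(\DP(m))=m-2$.  Apart from hexagons there is thus no summand for
  $k=0$, one pentagon for $k=1$, and either two pentagons or one copy of $\DP(4)$ for $k=2$.
  Otherwise $k\ge1$, and $P$ is a bipyramid over a polytope from the list for $k-1$.  These are the
  stated lists.  All polytopes in them are smooth Fano, because the building blocks are, and direct
  sums and bipyramids preserve this property.
\end{proof}

\end{document}
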